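\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short construction of multi-solitons]{A short construction of multi-solitons for the energy-critical wave equation in dimension 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Martel and Merle: the focusing energy-critical wave equation in dimension $5$ has solutions which approach a prescribed sum of traveling solitons in the energy space as $t\to+\infty$. The proof treats at once any number of solitons with any distinct speeds.

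Earlier constructions rest on an energy functional adapted to all the solitons simultaneously. We use no such functional. The solution is split into components, each given in the rest frame of one soliton by Duhamel's formula for a fixed self-adjoint operator. The Huygens principle decouples the components, and the RAGE theorem supplies the smallness needed for a fixed point.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the main result}
This paper concerns the equation
\begin{equation}\label{wave}
\Box u=f(u),\qquad \Box=\partial_t^2-\Delta,\quad f(u)=|u|^{\frac43}u,\quad (t,x)\in\R\times\R^5.
\end{equation}
A solution in the energy space on an interval $I$ is a function $u\in L^{7/3}_{\loc}(I,L^{14/3})$ such that $(u,\partial_tu)\in C(I,\dot H^1\times L^2)$ and \eqref{wave} holds in the sense of distributions. See \cite{KM} for the Cauchy theory.

The ground state $W(x)=(1+|x|^2/15)^{-3/2}$ satisfies $-\Delta W=f(W)$. For $\ell\in\R^5$ with $|\ell|<1$, set
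\[
\gamma_\ell=(1-|\ell|^2)^{-\frac12},\qquad \sigma_\ell (x)=x+(\gamma_\ell-1)\frac{\ell(\ell\cdot x)}{|\ell|^2}\quad(\sigma_0=\mathrm{Id}),\qquad W_\ell=W\circ\sigma_\ell .
\]
By Lorentz invariance, $W_\ell(x-\ell t)$ solves \eqref{wave}. Changes of sign, scale and position give the family of \emph{solitons}. We prove the following result.

\begin{theorem}[Existence of multi-solitons]\label{th:1}
Let $K\geq2$. For $1\leq k\leq K$, fix $\lambda_k>0$, $y_k\in\R^5$, $\iota_k=\pm1$ and $\ell_k\in\R^5$ with $|\ell_k|<1$, the speeds $\ell_k$ being pairwise distinct. Set
\[
W_k(t,x)=\frac{\iota_k}{\lambda_k^{3/2}}W_{\ell_k}\Big(\frac{x-\ell_kt-y_k}{\lambda_k}\Big).
\]
Then \eqref{wave} has a solution $u$ in the energy space on some interval $[T_0,+\infty)$ such that
\begin{equation}\label{eq:th1}
\Big\|u(t)-\sum_{k=1}^KW_k(t)\Big\|_{\dot H^1}+\Big\|\partial_tu(t)-\sum_{k=1}^K\partial_tW_k(t)\Big\|_{L^2}\lesssim\frac1t.
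\end{equation}
\end{theorem}

Theorem \ref{th:1} contains the main theorem of Martel and Merle \cite{MM1}, where either $K=2$ or the speeds are collinear. Yuan \cite{Yu} treated non-collinear speeds under an explicit smallness condition, and Martel and Merle \cite{MM3} recently obtained the general case. What is new here is the proof.

These works follow a scheme which goes back to \cite{Me,Ma}, and which was adapted to unstable solitons in \cite{CMM} and to the Klein--Gordon equation in \cite{CMu}. One solves the equation backwards from a sequence of large times, proves uniform bounds by an energy method, and passes to the limit. For \eqref{wave}, the solitons interact at order $t^{-3}$, so the energy estimate can only lose a limited power of $t$. The difficulty is then to build one functional, adapted to every soliton, which respects this limit. This is the origin of the restrictions in \cite{MM1,Yu}, and \cite{MM3} removes them with a new weighted functional. For related results, see \cite{MM2} on inelasticity, \cite{MM4} on classification and \cite{Kad} on dimension $3$.

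\subsection{Comments on Theorem \ref{th:1}}
(1) \emph{Comparison with earlier proofs.} The proof below needs no multi-soliton energy functional, no coercivity for moving solitons and no localized coercivity. The modulation parameters and the unstable modes are given by explicit linear formulas, so the implicit function theorem, the bootstrap and the shooting argument also disappear. There is no higher order Sobolev estimate, and no separate treatment of $K=2$ as in \cite{MM1}. We do not use the refined approximate solution of \cite{MM2,MM3} either; it is observed in \cite{MM3} that the energy method can also do without it for existence alone. On the other hand, we do not obtain the finer asymptotics on which the inelasticity results rely.

\smallskip
(2) \emph{Results used.} Besides textbook facts, we use the Strichartz estimate \eqref{str} for the free equation, the classical description of the eigenvalues of $-\Delta-f'(W)$ recalled in \S\ref{s:lin}, Wiener's theorem, and the Schauder--Tychonoff theorem. No result on multi-solitons and no dispersive estimate with a potential is used.

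\smallskip
(3) \emph{Origin of the ideas.} Attaching one component of the solution to each moving potential is Faddeev's idea in scattering theory; see \cite{Ya,Ha} for charge transfer models. It is also close to the inner--outer gluing method \cite{CDM}. For wave equations, Chen \cite{Ch1,Ch2} used Lorentz frames and estimates along slanted lines, related to those of \cite{BG}, to construct multi-solitons by a fixed point. His model is a defocusing equation with potentials in dimension $3$, with no zero eigenvalue. Lemma \ref{le:int} is an estimate in the same spirit. The time average \eqref{rage} is the uniform form of the RAGE theorem \cite[Chapter 5]{CFKS}.

\subsection{Strategy of the proof}
As in \cite{MM1}, we look for $u=\sum_kS_k+v$. Here $S_k$ is the soliton $W_k$ with its scale and position shifted by $O(t^{-1})$, and $v$ has size $t^{-2}$ in the energy norm. We split $v=v_0+\sum_k\e_k$ and replace \eqref{wave} by the system
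\begin{equation}\label{system}
\Box(S_k+\e_k)=f(S_k)+f'(S_k)(u-S_k),\qquad
\Box v_0=f(u)-\sum_k\big[f(S_k)+f'(S_k)(u-S_k)\big].
\end{equation}
The source of $v_0$ has size $t^{-4}$ and is handled by the Strichartz estimate. In the rest frame of $W_k$, the $k$-th equation reads $\partial_t^2w+Lw=F$, with $L$ independent of time, and it is solved explicitly. To close the argument, $F$ must have size $t^{-3}$ in $L^2$. Two kinds of terms in $F$ require attention.

The first is the coupling $f'(S_k)\e_j$ for $j\neq k$, for which the energy bound only gives $t^{-2}$. But $\e_j$ is a wave emitted near the $j$-th soliton, and it is much smaller when it reaches the $k$-th one. The formula for the free propagator improves $t^{-2}$ to $t^{-4}$ (Lemma \ref{le:int}). This only requires $\ell_j\neq\ell_k$.

The second is the term $(f'(S_k)-f'(W_k))\e_k$, and a similar one involving the acceleration of the parameters. They have exactly the critical size $t^{-3}$, with a constant that is not small. But they only see $\e_k$ near its own soliton, where the RAGE theorem improves $O(t^{-2})$ to $o(t^{-2})$ on average (Lemma \ref{le:lin}).

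We solve \eqref{system} inside the light cone, where the times of all the rest frames are comparable. Outside the cone the solitons are small, and the solution is extended by the small data argument.

\section{Preliminaries}
\subsection{Notation}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$, $\partial g=(\partial_tg,\nabla g)$, and $(g,h)$ for the scalar product of $L^2(\R^5)$. Throughout, $T$ is large. Implicit constants may depend on the parameters in Theorem~\ref{th:1}, but not on $T$.

The rest frame of $W_k$ is
\[
\tau_k=\gamma_{\ell_k}(t-\ell_k\cdot x),\qquad \xi_k=\sigma_{\ell_k}(x-\ell_kt-y_k),\qquad D_k=\partial_{\tau_k}=\gamma_{\ell_k}(\partial_t+\ell_k\cdot\nabla).
\]
This change of variables is a Lorentz transformation followed by a translation. It preserves $\Box$ and the Lebesgue measure of $\R^{1+5}$, and it preserves $|\partial g|$ up to constants. Set
\[
\rho_k=\langle\xi_k\rangle,\qquad \rho=\min_k\rho_k,\qquad \cC_R=\{(t,x):t>R,\ |x|<t\}.
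\]
The set $\cC_R$ contains the forward light cone of each of its points. Since the speeds are distinct, the following hold on $\cC_T$, for $j\neq k$:
\begin{equation}\label{geo}
\tau_k\sim t,\qquad \rho_k\lesssim t,\qquad \max(\rho_j,\rho_k)\gtrsim t,\qquad \rho_j\rho_k\gtrsim t\rho .
\end{equation}
Functions on $\cC_T$ are measured by the time-averaged $L^2$ norm
\[
\|g\|_*=\sup_{R\geq T}R^{-\frac12}\|g\|_{L^2(\cC_R\setminus\cC_{2R})}\leq\sup_{t>T}\|g(t)\|_{L^2(|x|<t)} .
\]
In particular, $\|\rho^{-3}\|_*\lesssim1$. By dyadic summation, for $a>\frac12$,
\begin{equation}\label{dyad}
\|t^ag\|_*\sim\sup_{R\geq T}R^{a-\frac12}\|g\|_{L^2(\cC_R)},\qquad
\|g\|_{L^1L^2(\cC_R)}\lesssim R^{-1}\|t^2g\|_* .
\end{equation}
Here $\|g\|_{L^qL^r(\Omega)}=\|\one_\Omega g\|_{L^q_tL^r_x}$. We also set $\|g\|_{X(\Omega)}=\|g\|_{L^2L^5(\Omega)}+\|g\|_{L^{7/3}L^{14/3}(\Omega)}$.

\subsection{The free equation in the cone}
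If $g$ solves $\Box g=h$ on an interval $I$, with data in $\dot H^1\times L^2$ at $t_0\in I$, the Strichartz estimate \cite[Corollary 1.3]{KT} reads
\begin{equation}\label{str}
\|g\|_{X(I\times\R^5)}+\sup_{t\in I}\|\partial g(t)\|_{L^2}\lesssim\|\partial g(t_0)\|_{L^2}+\|h\|_{L^1L^2(I\times\R^5)} .
\end{equation}
For $h\in L^1L^2$, extended by zero outside its domain, let
\[
(\Box^{-1}h)(t)=\int_t^\infty\frac{\sin((s-t)|\nabla|)}{|\nabla|}h(s)\,ds .
\]
By \eqref{str} and Hardy's inequality, $g=\Box^{-1}h$ satisfies
\begin{equation}\label{str2}
\|g\|_{X(t>R)}+\sup_{t\geq R}\Big(\|\partial g(t)\|_{L^2}+t^{-1}\|g(t)\|_{L^2(|x|<t)}\Big)\lesssim\|h\|_{L^1L^2(t>R)} .
\end{equation}
Let $\cD$ be the space of $g\in H^1_{\loc}(\cC_T)$ such that $\|g\|_*+\|t\,\partial g\|_*<\infty$. Fix a smooth function $\chi$ with $\chi(t)=1$ for $t\leq1$ and $\chi(t)=0$ for $t\geq2$, and set $\chi_R=\chi(t/R)$.

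\begin{lemma}\label{le:free}
Let $g\in\cD$ be such that $h=\Box g\in L^1_{\loc}(\cC_T)$.\\
\emph{(i) Duality.} Let $\varphi\in C_c^\infty(\cC_T)$, and let $\Phi$ solve $\Box\Phi=\varphi$ with $\Phi=0$ for $t\leq T$. Then
\[
\int g\varphi=\lim_{R\to\infty}\int\chi_Rh\,\Phi .
\]
\emph{(ii) Uniqueness.} If $\sup_{R\geq T}R\|h\|_{L^1L^2(\cC_R)}<\infty$, then $g=\Box^{-1}h$ on $\cC_T$.\\
\emph{(iii) Strichartz norm.} For $R\geq T$,
\[
\|g\|_{X(\cC_R)}\lesssim R^{-\frac32}\big(\|tg\|_*+\|t^2\partial g\|_*+\|t^2h\|_*\big).
\]
\end{lemma}

\begin{proof}
(i) By finite speed of propagation, $\chi_R\Phi$ has compact support in $\cC_T$. Moreover, $\|\Phi(t)\|_{L^2}\leq\int\|\varphi(s)\|_{\dot H^{-1}}ds<\infty$. For $R$ large,
\[
\int g\varphi=\int\chi_Rg\,\Box\Phi=\int\chi_Rh\,\Phi+\int(2\chi_R'\partial_tg+\chi_R''g)\Phi ,
\]
and the last integral is $O(R^{-1})$ since $g\in\cD$.

(ii) By \eqref{str2}, $\Box^{-1}h\in\cD$. Apply (i) to $g-\Box^{-1}h$.

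(iii) For $n\geq0$, let $a_n$ be the norm of $|\partial g|+|g|/t+|h|$ in $L^2(\cC_{R+n}\setminus\cC_{R+n+2})$. Choose a time $s\in(R+n+1,R+n+2)$ at which the norm of $|\partial g|+|g|/t$ in $L^2(|x|<s)$ is at most $a_n$. By a rescaled Sobolev extension, $(g,\partial_tg)(s)$ extends from the ball $|x|<s$ to a pair of norm $\lesssim a_n$ in $\dot H^1\times L^2$. Solve backwards from these data, with source $\one_{\cC_T}h$. By finite speed of propagation, the solution agrees with $g$ on $\cC_T\cap\{t<s\}$. Thus \eqref{str} gives $\|g\|_{X(\cC_{R+n}\setminus\cC_{R+n+1})}\lesssim a_n$. Both time exponents in $X$ are at least $2$, so $\|g\|_{X(\cC_R)}^2\lesssim\sum_na_n^2$. We conclude by \eqref{dyad}.
\end{proof}

\subsection{Linearization around one soliton at rest}\label{s:lin}
Fix $Q=\pm\lambda^{-3/2}W(\cdot/\lambda)$ with $\lambda>0$. For $p=(a,b)\in\R\times\R^5$ with $|p|\leq\frac12$, let
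\[
Q_p(x)=(1+a)^{\frac32}Q((1+a)x+b),\qquad Z=\partial_pQ_p\big|_{p=0}=\big(\tfrac32Q+x\cdot\nabla Q,\ \nabla Q\big).
\]
Then $-\Delta Q_p=f(Q_p)$ and, for all multi-indices $m,n$,
\begin{equation}\label{decay}
|\partial_p^m\partial_x^nQ_p|\lesssim\langle x\rangle^{-3-|n|}.
\end{equation}
The operator $L=-\Delta-f'(Q)$ is self-adjoint on $L^2(\R^5)$ with domain $H^2$. We use the following classical facts.
\begin{itemize}
\item The negative spectrum of $L$ consists of one simple eigenvalue $-\nu^2$, $\nu>0$, with a Schwartz eigenfunction $Y$, $\|Y\|_{L^2}=1$. The solutions of $Lg=0$ in $\dot H^1$ are spanned by the six components $Z^i$ of $Z$, which belong to $H^2$. See \cite[Appendix D]{Rey} and \cite{DM}.
\item Since $f'(Q)=o(|x|^{-1})$, $L$ has no positive eigenvalue \cite{Kato}.
\end{itemize}

\begin{lemma}[The linearized equation]\label{le:lin}
There exist a function $\mu$ with $\lim_{R\to\infty}\mu(R)=0$ and a continuous linear map
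\[
L^2\big((1,\infty)\times\R^5,\,t^4dt\,dx\big)\ni F\longmapsto(p,\e)\in H^2_{\loc}\big((1,\infty),\R^6\big)\times H^1_{\loc}\big((1,\infty)\times\R^5\big)
\]
such that $w=p(t)\cdot Z+\e$ solves $\partial_t^2w+Lw=F$. Moreover, if $\|F\|_{L^2(t>R)}\leq R^{-5/2}$ for all $R\geq1$, then for all $t,R>1$,
\begin{gather}
|p(t)|+\|\e(t)\|_{L^2}\lesssim t^{-1},\qquad |\dot p(t)|+\|\partial\e(t)\|_{L^2}\lesssim t^{-2},\label{lin1}\\
\|\ddot p\|_{L^2(R,2R)}+\|\langle x\rangle^{-4}\e\|_{L^2((R,2R)\times\R^5)}\leq\mu(R)R^{-\frac32}.\label{lin2}
\end{gather}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $Y^\perp$, and let $A=\sqrt L$ on $Y^\perp$. Choose $Z_*^i\in C_c^\infty(\R^5)$ with $(Z^i,Z_*^j)=\delta_{ij}$, and set $\Pi g=g-(g,Z_*)\cdot Z$.

\smallskip
{\bf Step 1.} Coercivity. We claim that
\begin{equation}\label{coer}
\|\nabla\Pi g\|_{L^2}\lesssim\|Ag\|_{L^2}\qquad\text{for }g\in H^1\cap Y^\perp .
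\end{equation}
The form $(Lg,g)=\int|\nabla g|^2-f'(Q)g^2$ is nonnegative on $H^1\cap Y^\perp$, hence on $\dot H^1\cap Y^\perp$ by density. Also, $\|Ag\|_{L^2}^2=(L\Pi g,\Pi g)$. So if \eqref{coer} fails, there are $g_n$ orthogonal to $Y$ and $Z_*$, with $\|\nabla g_n\|_{L^2}=1$ and $(Lg_n,g_n)\to0$. Let $g$ be a weak limit point in $\dot H^1$. Multiplication by $\langle x\rangle^{-2}$ is compact from $\dot H^1$ to $L^2$, so $\int f'(Q)g^2=1$ and $(Lg,g)\leq0$. Thus $g\neq0$ minimizes the form on $\dot H^1\cap Y^\perp$, and $Lg$ is a multiple of $Y$. As $(Lg,Y)=-\nu^2(g,Y)=0$, we get $Lg=0$. Then $(g,Z_*)=0$ forces $g=0$, a contradiction.

\smallskip
{\bf Step 2.} Definition of the map. Set
\[
g(t)=\int_t^\infty\frac{\sin((s-t)A)}{A}PF(s)\,ds,\qquad
\alpha(t)=-\frac1{2\nu}\int_1^\infty e^{-\nu|t-s|}(F(s),Y)\,ds,
\]
\[
p=(g,Z_*),\qquad\e=\Pi g+\alpha Y .
\]
Then $\partial_t^2g+Lg=PF$ and $\ddot\alpha-\nu^2\alpha=(F,Y)$, so $w=g+\alpha Y$ solves the equation. By the spectral theorem,
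\[
\|g(t)\|_{L^2}\leq\int_t^\infty s\|F(s)\|_{L^2}ds,\qquad
\|\partial_tg(t)\|_{L^2}+\|Ag(t)\|_{L^2}\leq2\int_t^\infty\|F(s)\|_{L^2}ds .
\]
Splitting the integral at $s=t/2$, we get $|\alpha(t)|+|\dot\alpha(t)|\lesssim\|F\|_{L^2(s>t/2)}+e^{-\nu t/2}\|F\|_{L^2}$. Finally, since $\ddot p=(PF,Z_*)-(\Pi g,LZ_*)$,
\begin{equation}\label{ddp}
|\ddot p|\lesssim\|F\|_{L^2}+\|\langle x\rangle^{-4}\Pi g\|_{L^2}\quad\text{at almost every time.}
\end{equation}
These bounds and \eqref{coer} give the continuity of the map. Under the decay assumption on $F$, the two integrals above are $O(t^{-1})$ and $O(t^{-2})$ by dyadic summation, and $|\alpha|+|\dot\alpha|\lesssim t^{-5/2}$. This proves \eqref{lin1}.

\smallskip
{\bf Step 3.} Proof of \eqref{lin2}. Let $H_c$ be the orthogonal complement of $Y$ and $Z$ in $L^2$, and $P_c$ the projection onto it. Then $H_c$ is the closure of the range of $A$, and $A$ has no eigenvalue on $H_c$. By \eqref{coer}, the formula $B(A\phi)=\langle x\rangle^{-4}\Pi\phi$ defines a compact operator $B:H_c\to L^2$. We claim that, after complexification,
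\begin{equation}\label{rage}
\mu_0(R)^2:=\max_\pm\ \sup_{h\in H_c,\ \|h\|_{L^2}=1}\frac1R\int_R^{2R}\|Be^{\pm itA}h\|_{L^2}^2\,dt\longrightarrow0\quad\text{as }R\to\infty .
\end{equation}
By finite rank approximation, it is enough to treat $Bh=(h,\phi)$ with $\phi\in H_c$. Set $\phi_t=e^{\mp itA}\phi$. The supremum is then the norm of the operator $R^{-1}\int_R^{2R}(\cdot,\phi_t)\phi_t\,dt$. The square of its Hilbert--Schmidt norm is
\[
\frac1{R^2}\int_R^{2R}\!\!\int_R^{2R}|(\phi_t,\phi_s)|^2\,dt\,ds\leq\frac1R\int_{-R}^R|(e^{itA}\phi,\phi)|^2\,dt .
\]
Wiener's theorem states that the mean square over $[-R,R]$ of the Fourier transform of a finite measure without atoms tends to $0$. Applied to the spectral measure of $\phi$, it gives \eqref{rage}.

Now $\langle x\rangle^{-4}\Pi g(t)=\int_t^\infty B\sin((s-t)A)P_cF(s)\,ds$. By Minkowski's inequality and \eqref{rage},
\[
\|\langle x\rangle^{-4}\Pi g\|_{L^2((R,2R)\times\R^5)}\leq\mu_0(R)R^{\frac12}\int_R^\infty\|F(s)\|_{L^2}ds\lesssim\mu_0(R)R^{-\frac32}.
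\]
Together with \eqref{ddp} and $|\alpha|\lesssim t^{-5/2}$, this gives \eqref{lin2} with $\mu(R)=C(\mu_0(R)+R^{-1/2})$.
\end{proof}

\section{Decomposition around the sum of $K$ solitons}\label{s:dec}
Let $M\geq1$, and let $T$ be large depending on $M$. The constants in $\lesssim$ do not depend on $M$, while those in $\lesssim_M$ may. Consider $v_0\in\cD$ and functions $F_1,\dots,F_K$ on $\cC_T$ such that
\begin{equation}\label{B1}
\|t^3F_k\|_*\leq M .
\end{equation}
In its rest frame, $W_k=Q(\xi_k)$ with $Q=\iota_k\lambda_k^{-3/2}W(\cdot/\lambda_k)$. Extend $F_k$ by zero and apply Lemma~\ref{le:lin} in the variables $(\tau_k,\xi_k)$. This gives $p_k=p_k(\tau_k)$ and $\e_k$, which we regard as functions on $\cC_T$; dots denote derivatives in $\tau_k$. Set
\begin{gather*}
V_k=f'(W_k),\qquad Z_k=Z(\xi_k),\qquad w_k=p_k\cdot Z_k+\e_k,\\
S_k=Q_{p_k}(\xi_k),\qquad q_k=S_k-W_k-p_k\cdot Z_k ,
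\end{gather*}
and
\[
v=v_0+\sum_k\e_k,\qquad U=\sum_kS_k+v,\qquad r_k=U-S_k .
\]

\begin{lemma}[Properties of the decomposition]\label{le:dec}
The following hold on $\cC_T$.\\
\emph{(i) Bounds.} For some $\delta(T)\to0$ as $T\to\infty$, independent of $M$ and $F_k$,
\begin{gather}
t|p_k|+t^2|\dot p_k|+\|t\e_k\|_*+\|t^2\partial\e_k\|_*\lesssim M,\label{d1}\\
\|t^2\rho_k^{-3}\ddot p_k\|_*+\|t^2\rho_k^{-4}\e_k\|_*\leq M\delta(T),\label{d2}\\
\|tw_k\|_*+\|t\,\partial w_k\|_*+\|t^2D_kw_k\|_*\lesssim M,\label{d3}\\
\|t^2\Box\e_k\|_*\lesssim M,\qquad\|\e_k\|_{X(\cC_R)}\lesssim MR^{-\frac32}\quad(R\geq T).\label{d4}
\end{gather}
\emph{(ii) Equation of $U$.} We have $\Box U-f(U)=\sum_k(F_k-G_k)+\Box v_0-N$, where
\begin{equation}\label{GN}
G_k=f'(S_k)r_k-V_k\e_k-D_k^2q_k,\qquad N=f(U)-\sum_k\big[f(S_k)+f'(S_k)r_k\big].
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_k\sim t$ on $\cC_T$, \eqref{B1} and \eqref{dyad} give $\|F_k\|_{L^2(\tau_k>R)}\lesssim MR^{-5/2}$ for $R\geq1$. For the same reason, $\cC_R\setminus\cC_{2R}$ is covered by a bounded number of slabs $\{R'<\tau_k<2R'\}$ with $R'\sim R$. Hence \eqref{d1}--\eqref{d3} follow from \eqref{lin1}--\eqref{lin2}, using $|Z_k|+|\partial Z_k|\lesssim\rho_k^{-3}$ and $D_kZ_k=0$. In particular, $|p_k|\leq\frac12$ for $T$ large, so $S_k$ is well defined.

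Next, $(\Box-V_k)w_k=F_k$ and $(\Box-V_k)Z_k=0$, so that
\[
\Box\e_k=V_k\e_k+F_k-\ddot p_k\cdot Z_k .
\]
This and Lemma \ref{le:free} (iii) give \eqref{d4}. Finally, $\Box S_k=f(S_k)+\ddot p_k\cdot Z_k+D_k^2q_k$. Therefore $\Box(S_k+\e_k)=f(S_k)+f'(S_k)r_k+F_k-G_k$, and (ii) follows by summation.
\end{proof}

By \eqref{decay}, \eqref{d1} and Taylor's formula in $p$, we also have, for $T$ large,
\begin{equation}\label{pt}
\begin{gathered}
|S_k|\lesssim\rho_k^{-3},\qquad|\partial S_k|+|f'(S_k)|\lesssim\rho_k^{-4},\qquad|f''(S_k)|\lesssim\rho_k^{-1},\\
|f'(S_k)-V_k|\lesssim|p_k|\rho_k^{-4},\qquad|f(S_k)-f(W_k)|\lesssim|p_k|\rho_k^{-7},\\
|D_kS_k|+|q_k|+|\partial q_k|\lesssim_Mt^{-2}\rho_k^{-3},\qquad
|D_k^2q_k|\lesssim\big(|p_k||\ddot p_k|+|\dot p_k|^2\big)\rho_k^{-3}.
\end{gathered}
\end{equation}

The next lemma estimates, near the $k$-th soliton, a wave emitted near the $j$-th one.

\begin{lemma}[Interaction estimate]\label{le:int}
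Let $j\neq k$. Let $g\in\cD$ and $h=\Box g$, with $h,D_jh\in L^2_{\loc}(\cC_T)$. Then
\[
\|t^4\rho_k^{-4}g\|_*\lesssim\|t\rho_j^3h\|_*+\|t^2\rho\rho_j^2D_jh\|_* .
\]
\end{lemma}

\begin{proof}
We denote space-time points by $z$. For $y\in\R^5$, let $\hat y$ be the null vector whose components in the frame $(\tau_j,\xi_j)$ are $(|y|,y)$. Note that $z\in\cC_R$ implies $z+\hat y\in\cC_R$.

\smallskip
{\bf Step 1.} Integrals on light cones. For each $i$, we have $\xi_i(z\pm\hat y)=\xi_i(z)\pm B_i(y-|y|\beta_i)$, where $B_i$ is an invertible matrix and $\beta_i$ is the speed of $W_i$ in the rest frame of $W_j$. As $|\beta_i|<1$, the map $y\mapsto B_i(y-|y|\beta_i)$ is a bi-Lipschitz bijection of $\R^5$ fixing $0$. Hence $\rho_i(z+\hat y)\lesssim(1+|y|)\rho_i(z)$ and, for $s=0,2,4$,
\begin{equation}\label{conv}
\int_{\R^5}\frac{dy}{|y|^s\rho_i(z\pm\hat y)^6}\lesssim\int_{\R^5}\frac{dy}{|y|^s\langle\xi_i(z)\pm y\rangle^6}\lesssim\rho_i(z)^{-s}.
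\end{equation}
The last inequality follows by splitting the integral at $|y|=\frac12\rho_i(z)$.

\smallskip
{\bf Step 2.} Pointwise bound. Written in the frame $(\tau_j,\xi_j)$, the classical retarded potential in dimension $5$ gives, for the function $\Phi$ of Lemma \ref{le:free} (i),
\[
\Phi(z)=\frac1{8\pi^2}\int_{\R^5}\Big(\frac{\varphi(z-\hat y)}{|y|^3}+\frac{D_j\varphi(z-\hat y)}{|y|^2}\Big)dy .
\]
Insert this in $\int\chi_Rh\,\Phi$ and integrate by parts in $\tau_j$. Set $m=|D_jh|+\rho_k^{-1}|h|$. Since $|D_j\chi_R|\lesssim t^{-1}\lesssim\rho_k^{-1}$, we have $|D_j(\chi_Rh)|\lesssim m$, uniformly in $R$. As $\varphi$ is arbitrary, Lemma \ref{le:free} (i) gives, for almost every $z\in\cC_T$,
\[
|g(z)|\lesssim\int\Big(\frac{|h(z+\hat y)|}{|y|^3}+\frac{m(z+\hat y)}{|y|^2}\Big)dy
\lesssim\rho_k(z)\int\big(1+|y|^{-1}\big)\frac{m(z+\hat y)}{|y|^2}\,dy .
\]
In the second inequality we used $|h|\leq\rho_km$ and $\rho_k(z+\hat y)\lesssim(1+|y|)\rho_k(z)$.

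\smallskip
{\bf Step 3.} Conclusion. Since $\rho^{-6}\leq\sum_i\rho_i^{-6}$, \eqref{conv} gives $\int(1+|y|^{-1})^2\rho(z+\hat y)^{-6}dy\lesssim1$. By the Cauchy--Schwarz inequality,
\[
|g(z)|^2\lesssim\rho_k(z)^2\int\frac{(\rho^6m^2)(z+\hat y)}{|y|^4}\,dy .
\]
Multiply by $\rho_k(z)^{-8}$ and integrate over $\cC_R$. By Fubini's theorem and \eqref{conv} with $s=4$,
\[
\int_{\cC_R}\rho_k^{-8}g^2\lesssim\int_{\cC_R}(\rho^6m^2)(z)\int\frac{dy}{|y|^4\rho_k(z-\hat y)^6}\,dz\lesssim\int_{\cC_R}\big(\rho^3\rho_k^{-2}m\big)^2 .
\]
By \eqref{geo}, $\rho_k^{-1}\lesssim\rho_j/(t\rho)$, so that $\rho^3\rho_k^{-2}m\lesssim t^{-2}\rho\rho_j^2|D_jh|+t^{-3}\rho_j^3|h|$. The lemma follows from \eqref{dyad} with $a=4$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}
The main step is the construction of a solution in the cone.

\begin{proposition}\label{pr:cone}
There exist $M$, $T$, $v_0\in\cD$ and $F_1,\dots,F_K$ satisfying \eqref{B1} such that the function $U$ of Section \ref{s:dec} solves \eqref{wave} on $\cC_T$, and $\|\Box v_0\|_{L^1L^2(\cC_R)}\lesssim_MR^{-3}$ for $R\geq T$.
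\end{proposition}

\subsection{Proof of Theorem \ref{th:1}, assuming Proposition \ref{pr:cone}}
Here $M$ and $T$ are fixed, and constants may depend on them.

\smallskip
{\bf Step 1.} Removing the modulation. Let $\psi=\psi_0(x/t)$, where $\psi_0$ is smooth, compactly supported in the open unit ball, and equal to $1$ near each $\ell_k$. Set
\[
E=\psi\sum_k(S_k-W_k),\qquad g=U-\sum_kW_k-E=v+(1-\psi)\sum_k(S_k-W_k).
\]
By \eqref{decay} and \eqref{d1},
\[
|S_k-W_k|+\rho_k|\partial(S_k-W_k)|\lesssim t^{-1}\rho_k^{-3},\qquad
|\Box(S_k-W_k)|\lesssim(|\ddot p_k|+t^{-4})\rho_k^{-3}+t^{-1}\rho_k^{-7}.
\]
Thus $g\in\cD$. Extended by zero, $E$ is of class $C^1$ on $\{t>T\}$, and $\|\partial E(t)\|_{L^2}\lesssim t^{-1}$. On the support of $1-\psi$ in $\cC_T$ we have $\rho_k\sim t$, so that
\[
\big|\Box\big((1-\psi)(S_k-W_k)\big)\big|\lesssim(|\ddot p_k|+t^{-3})\rho_k^{-3}.
\]
By \eqref{d2}, \eqref{d4}, \eqref{dyad} and the bound on $\Box v_0$, the function $h=\Box g$ satisfies $\|h\|_{L^1L^2(\cC_R)}\lesssim R^{-1}$. By Lemma \ref{le:free} (ii), $g=\Box^{-1}h$ on $\cC_T$.

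\smallskip
{\bf Step 2.} Extension outside the cone. Let $T_0>T$ and $\Omega=\{t>T_0,\ |x|\geq t\}$, and denote by $\|\cdot\|_R$ the norm of $L^{7/3}L^{14/3}(t>R)$. On $\Omega$ we have $|W_k|\lesssim|x|^{-3}$, so $\|\one_\Omega W_k\|_R\lesssim R^{-3/2}$. Define
\[
\Gamma(\zeta)=\Box^{-1}\Big[\one_{\cC_T}h+\one_\Omega\Big(f\Big(\sum_kW_k+\zeta\Big)-\sum_kf(W_k)\Big)\Big].
\]
By \eqref{str2} and H\"older's inequality, for $R\geq T_0$ and a constant $C_1$ independent of $T_0$,
\begin{align*}
\|\Gamma(\zeta)\|_R+\|\partial\Gamma(\zeta)(R)\|_{L^2}&\leq C_1\big(R^{-1}+\|\zeta\|_R^{7/3}\big),\\
\|\Gamma(\zeta)-\Gamma(\zeta')\|_{T_0}&\leq C_1\big(T_0^{-1}+\|\zeta\|_{T_0}+\|\zeta'\|_{T_0}\big)^{\frac43}\|\zeta-\zeta'\|_{T_0}.
\end{align*}
For $T_0$ large, $\Gamma$ is therefore a contraction of the set $\{\zeta:\|\zeta\|_R\leq2C_1/R\text{ for all }R\geq T_0\}$, which is complete for $\|\cdot\|_{T_0}$. Its fixed point satisfies $(\zeta,\partial_t\zeta)\in C([T_0,\infty),\dot H^1\times L^2)$ and $\|\partial\zeta(t)\|_{L^2}\lesssim t^{-1}$.

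Set $u=\sum_kW_k+E+\zeta$. It has the regularity required of a solution in the energy space, it satisfies \eqref{eq:th1}, and $\Box u$ is locally integrable. A source supported in $\Omega$ does not affect $\Box^{-1}$ on $\cC_{T_0}$. Hence on $\cC_{T_0}$ we have $\zeta=g$, so $u=U$ and $\Box u=f(u)$. On $\Omega$ we have $E=0$, and $\Box u=f(u)$ by the definition of $\Gamma$. This proves Theorem \ref{th:1}.

\subsection{Fixed point setting}
Let $\cB$ be the set of all $\omega=(F_1,\dots,F_K,v_0)$ in the Hilbert space $L^2(\cC_T,t^4dt\,dx)^K\times H^1(\cC_T)$ which satisfy \eqref{B1} and
\begin{gather}
\|t^3\rho_k^{-4}w_j\|_*\leq1\quad\text{for all }j\neq k,\label{B2}\\
\|tv_0\|_*+\|t^2\partial v_0\|_*\leq1,\qquad\|v_0\|_{X(\cC_R)}\leq R^{-\frac52}\quad\text{for all }R\geq T.\label{B3}
\end{gather}
The set $\cB$ contains $0$ and is bounded, by \eqref{dyad}. The map $F_j\mapsto w_j$ is linear and continuous into $L^2_{\loc}$, so $\cB$ is convex, and it is closed by Fatou's lemma. Thus $\cB$ is compact and metrizable for the weak topology. With $G_k$ and $N$ as in \eqref{GN}, set
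\[
\Theta(\omega)=(G_1,\dots,G_K,\Box^{-1}N).
\]

\begin{lemma}\label{le:stab}
If $M$ and then $T$ are chosen large enough, $\Theta$ maps $\cB$ into itself. Moreover, $\|N\|_{L^1L^2(\cC_R)}\lesssim_MR^{-3}$ for $\omega\in\cB$ and $R\geq T$.
\end{lemma}

\begin{proof}
Let $\omega\in\cB$. By \eqref{d1}, \eqref{d4} and \eqref{B3},
\begin{equation}\label{vb}
\|tv\|_*+\|t^2\partial v\|_*+R^{\frac32}\|v\|_{X(\cC_R)}\lesssim M .
\end{equation}

{\bf Step 1.} Proof of \eqref{B1} for $G_k$. Write $r_k=\e_k+v_0+\sum_{j\neq k}(w_j+W_j+q_j)$. Here $W_j+q_j=S_j-p_j\cdot Z_j$ is $O(\rho_j^{-3})$, and $\rho_k^{-4}\rho_j^{-3}\lesssim t^{-3}\rho^{-3}$ by \eqref{geo}. Hence, by \eqref{pt},
\[
|G_k|\lesssim t^{-3}\rho^{-3}+\rho_k^{-4}|v_0|+\sum_{j\neq k}\rho_k^{-4}|w_j|
+|p_k|\big(\rho_k^{-4}|\e_k|+\rho_k^{-3}|\ddot p_k|\big)+|\dot p_k|^2\rho_k^{-3}.
\]
H\"older's inequality gives $\|\rho_k^{-4}v_0\|_{L^2(\cC_R)}\lesssim\|v_0\|_{L^2L^5(\cC_R)}\leq R^{-5/2}$. Using also \eqref{B2}, \eqref{d1} and \eqref{d2}, we obtain
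\[
\|t^3G_k\|_*\leq C_0\big(1+M^2\delta(T)+M^2T^{-1}\big),
\]
with $C_0\geq1$ independent of $M$ and $T$. We fix $M=2C_0$. Then $\|t^3G_k\|_*\leq M$ for $T$ large.

\smallskip
{\bf Step 2.} Proof of \eqref{B2}. Let $w_j'$ be the function associated with $G_j$ as $w_j$ is with $F_j$. By Step 1, it satisfies \eqref{d3}. We apply Lemma \ref{le:int} to $g=w_j'+q_j\in\cD$. We have
\[
\Box w_j'=V_jw_j'+G_j,\qquad\Box q_j=D_j^2q_j+f(S_j)-f(W_j)-V_j\,p_j\cdot Z_j .
\]
The terms $D_j^2q_j$ cancel in the sum, and $h=\Box g$ satisfies
\begin{align*}
h&=V_j(w_j'-w_j)+f(S_j)-f(W_j)+f'(S_j)r_j,\\
D_jh&=V_jD_j(w_j'-w_j)+f'(S_j)(D_jS_j+D_jr_j)+f''(S_j)r_jD_jS_j .
\end{align*}
By \eqref{pt}, $|r_j|\lesssim|v|+\sum_{i\neq j}\rho_i^{-3}$ and $|\partial r_j|\lesssim|\partial v|+\sum_{i\neq j}\rho_i^{-4}$. By \eqref{geo}, for $i\neq j$, we have $\rho_j^{-1}\rho_i^{-3}\lesssim t^{-1}\rho^{-3}$ and $\rho\rho_j^{-2}\rho_i^{-4}\lesssim t^{-2}\rho^{-3}$. Therefore
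\begin{align*}
\rho_j^3|h|&\lesssim_M|w_j'|+|w_j|+|v|+t^{-1}\rho^{-3},\\
\rho\rho_j^2|D_jh|&\lesssim_M|D_jw_j'|+|D_jw_j|+|\partial v|+t^{-2}\big(|v|+\rho^{-3}\big).
\end{align*}
Lemma \ref{le:int}, \eqref{d3} and \eqref{vb} now give $\|t^4\rho_k^{-4}g\|_*\lesssim_M1$ for $k\neq j$. Since $\rho_k^{-4}|q_j|\lesssim_Mt^{-5}\rho^{-3}$, we obtain $\|t^3\rho_k^{-4}w_j'\|_*\lesssim_MT^{-1}$. This is at most $1$ for $T$ large.

\smallskip
{\bf Step 3.} Proof of \eqref{B3} for $\Box^{-1}N$. Consider a point of $\cC_T$ where $\rho=\rho_k$. There, $\rho_j\gtrsim t$ for all $j\neq k$, so $|r_k|\lesssim|v|+t^{-3}$. By Taylor's formula and \eqref{pt},
\begin{align*}
|f(U)-f(S_k)-f'(S_k)r_k|&\lesssim\rho^{-1}r_k^2+|r_k|^{\frac73},\\
|f(S_j)+f'(S_j)r_j|&\lesssim t^{-4}\big(\rho^{-3}+|v|\big)\qquad(j\neq k).
\end{align*}
Since $\rho\lesssim t$ and $t^{-4}|v|\leq t^{-7}+|v|^{7/3}$, it follows that, on all of $\cC_T$,
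\[
|N|\lesssim\rho^{-1}v^2+|v|^{\frac73}+t^{-4}\rho^{-3}.
\]
The functions $\rho^{-1}(t)$ and $\rho^{-3}(t)$ are bounded in $L^{10}(\R^5)$ and $L^2(\R^5)$, respectively. By H\"older's inequality and \eqref{vb},
\[
\|N\|_{L^1L^2(\cC_R)}\lesssim\|v\|_{L^2L^5(\cC_R)}^2+\|v\|_{L^{7/3}L^{14/3}(\cC_R)}^{7/3}+R^{-3}\lesssim_MR^{-3}.
\]
By \eqref{str2}, $\Box^{-1}N$ satisfies the bounds \eqref{B3} with an additional factor $C(M)T^{-1/2}$. This factor is at most $1$ for $T$ large.
\end{proof}

\subsection{End of the proof of Proposition \ref{pr:cone}}
We check that $\Theta$ is weakly continuous on $\cB$. Let $\omega^n\rightharpoonup\omega$ in $\cB$. By the continuity in Lemma \ref{le:lin}, $p_k^n\rightharpoonup p_k$ in $H^2_{\loc}$, so $p_k^n\to p_k$ in $C^1_{\loc}$. Likewise, $\e_k^n$ and $v_0^n$ converge weakly in $H^1_{\loc}(\cC_T)$. They converge strongly in $L^{7/3}_{\loc}(\cC_T)$ by Rellich's theorem in $\R^6$, since $\frac73<3$. The second derivative $\ddot p_k^n$ enters \eqref{GN} only through $D_k^2q_k^n$, linearly and with a locally uniformly convergent coefficient. Hence $G_k^n\to G_k$ and $N^n\to N$ in the sense of distributions.

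Any weak limit point of $\Theta(\omega^n)$ lies in $\cB$, and is thus of the form $(G_1,\dots,G_K,g)$ with $g\in\cD$ and $\Box g=N$. By Lemma \ref{le:free} (ii), $g=\Box^{-1}N$. Since $\cB$ is weakly compact, this shows that $\Theta(\omega^n)\rightharpoonup\Theta(\omega)$.

The Schauder--Tychonoff theorem states that a continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point. Thus there is $\omega\in\cB$ with $F_k=G_k$ for all $k$ and $v_0=\Box^{-1}N$. By Lemma \ref{le:dec} (ii), $U$ solves \eqref{wave} on $\cC_T$. The bound on $\Box v_0=N$ is given by Lemma \ref{le:stab}. This proves Proposition \ref{pr:cone}, and with it Theorem \ref{th:1}. \qed

\end{document}
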